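\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Disp}{\mathit{Disp}}
\newcommand{\OPT}{\mathit{OPT}_A}
\newcommand{\dmin}{d_{\min}}

\begin{document}

\title{A Simple Optimal Solution for Online Dispersion on a Segment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em online dispersion} problem, points enter and leave a region, and each must be
placed on arrival, far from the other points and from the boundary. Chen, Li and Li proved
that the best competitive ratio on a segment is $2\ln 2$, and that a deterministic
polynomial-time algorithm comes within any $\epsilon>0$ of it.

We give a short self-contained proof of their theorem. The lower bound follows from one
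entropy inequality for a single insertion. The algorithm is one formula: it maps the dyadic
fractions through a function whose derivative is at least $1/y$. The logarithm gives the exact
ratio and a polynomial gives the efficient algorithm, by the same lemma. The running time is
polynomial in $\log\frac1\epsilon$ rather than in $\frac1\epsilon$. As a by-product, using the
same positions on both axes of a square is $1.585$-competitive, which simplifies and slightly
improves their $1.591$-competitive algorithm.
\end{abstract}

\section{Introduction}

Suppose that guests come to a long counter one at a time, and that nobody wants to sit near
another guest or near a wall. A host who knows how many will come spaces them evenly. A host
who does not know, and who cannot ask anyone to move, has to be more careful: after an even
seating, one more guest cuts the smallest distance in half.

Chen, Li and Li \cite{CLL} formalized this situation as the {\em online dispersion} problem,
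a time-dependent version of the problem of Baur and Fekete \cite{BF}. Under the
{\em all-time worst-case} (ATWC) objective, a solution is judged by the smallest distance that
it ever creates, between two points or between a point and the boundary. Their main theorem
settles this problem on a segment.

\subsection{Main Results}

We reprove all three parts of that theorem \cite[Theorems 5, 8 and 9]{CLL}.
\begin{itemize}
\item[(a)] Whatever its running time, an online algorithm has competitive ratio at least
$2\ln 2$.
\item[(b)] For every $\epsilon>0$, a deterministic algorithm achieves ratio $2\ln 2+\epsilon$
in time polynomial in the input size and in $\frac1\epsilon$.
\item[(c)] An explicit sequence of irrational positions achieves ratio exactly $2\ln 2$.
\end{itemize}
In the language of stick breaking, (a) and (c) go back to de Bruijn and Erd\H{o}s \cite{dBE},
whose proofs are already short. Most of the work in \cite{CLL} goes into (b), which does not
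follow from (c) by rounding to a fixed precision: the error in an early position stays forever,
while the gaps next to it shrink to zero. For this reason \cite{CLL} build and analyze a second
sequence, with two phases.

Our main observation is that one should approximate the {\em derivative} of the logarithm
instead of its values. This controls the relative error of all gaps at all scales at once.
Parts (b) and (c) then become two instances of Lemma~\ref{lem:key}, whose proof needs no phases,
no induction and no description of the current gaps. Our proof of (a) is about as long as the
classical one, but it looks at one insertion at a time and never sorts or tracks the gaps.
Table~\ref{table:summary} compares our proofs with the simplest earlier ones that we know of.
Sections~\ref{sec:model} and~\ref{sec:1D} contain the whole proof of (a)--(c) and use no result
from the literature.

\begin{table}[htbp]
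\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{0.45\textwidth}|p{0.34\textwidth}|}
\hline
 & Earlier proofs & This paper \\ \hline
(a) & Sort $2n$ gaps, undo $n$ insertions and count the surviving gaps \cite{dBE,BC,BBF}.
& Bound the entropy gain of one insertion; see Theorem~\ref{thm:lower}. \\ \hline
(b) & Fill a harmonic partition in a binary-tree order, then switch to bisection; two lemmas
and three further claims \cite{CLL}.
& Lemma~\ref{lem:key} with a polynomial; see Theorem~\ref{thm:poly}. \\ \hline
(c) & Identify the gaps of the logarithmic sequence \cite{dBE,BBF}, separately from (b).
& Lemma~\ref{lem:key} with $1/y$; see Theorem~\ref{thm:exact}. \\ \hline
Square & Ratio $1.591$ from $36$ initial positions and a refinement rule with five cases
\cite{CLL}.
& Ratio $1.585$ from a Cartesian product; see Theorem~\ref{thm:square}. \\ \hline
\end{tabular}
\end{center}
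\caption{Old and new arguments for the online ATWC problem.}
\label{table:summary}
\end{table}

\paragraph{Discussion and future directions.}
The result for the square is an application and is not needed for the main theorem. Like its
counterpart in \cite{CLL}, it uses published circle-packing results to bound the offline
optimum. We do not revisit the lower bounds of \cite{CLL} in higher dimensions, their greedy
algorithm, or their cumulative objective. We leave open whether a polynomial-time algorithm with
rational positions can have ratio exactly $2\ln 2$.

\subsection{Related Work}

\paragraph{Stick breaking.}
De Bruijn and Erd\H{o}s \cite{dBE} showed that the shortest arc $\mu_n$ left by the first $n$
terms of a sequence on a circle of length $1$ satisfies $\liminf n\mu_n\le 1/(2\ln 2)$, and that
the sequence $\log_2(2n-1)\bmod 1$ is optimal. This is the sequence in (c), and our algorithm is
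a perturbation of it. Boshernitzan and Chaika \cite{BC} and Brethouwer, Buijsrogge and Fokkink
\cite{BBF} give concise accounts. The latter also construct optimal {\em finite} sequences with
rational lengths by a backward induction. Such an induction can shorten the first phase of
\cite{CLL}, but a second phase is still needed when the number of points is unknown.

\paragraph{Entropy and dyadic sequences.}
Both of our tools are familiar. The entropy of a partition has long been used to study random
interval splitting; see Slud \cite{Slud}. The inequality we apply is a form of the folklore rule
of charging a split to its smaller part. Listing the dyadic fractions level by level is the idea
behind the van der Corput sequence \cite{vdC}, which orders each level differently. Our order is
the one in \cite[Theorem 9]{CLL}.

\paragraph{Dynamic resource division.}
Friedman, Psomas and Vardi \cite{FPV} share a resource among arriving agents while disturbing
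few earlier agents, and obtain tight bounds through linear programming and harmonic allocations.
As noted in \cite{CLL}, the case of one disruption per arrival is closely related to dispersion
on a segment.

\section{The Online Dispersion Problem}\label{sec:model}

For positions $X_1,\dots,X_n$ in a polytope $P$, let $\dmin(X_1,\dots,X_n)$ be the least
Euclidean distance between two of them or from one of them to the boundary of $P$. Let
$\Disp(n;P)$ be its maximum over all choices of positions. Since $n$ positions cut the unit
segment into $n+1$ gaps,
$$\Disp(n;[0,1])=\frac1{n+1}.$$

An instance $S$ consists of $n$ points, where point $i$ is {\em present} during a time interval
$[s_i,d_i]$. A solution gives each point one position. Its {\em value} is the minimum, over time,
of $\dmin$ for the points then present, and $\OPT(S;P)$ is the largest possible value. An online
algorithm fixes the position of point $i$ at time $s_i$, knowing nothing about later events. It
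is {\em $\alpha$-competitive} if its value is at least $\OPT(S;P)/\alpha$ for every $S$. For a
randomized algorithm we take the expected value.

Throughout, $m$ is the largest number of points of $S$ that are present together. Looking at a
moment when this happens, we get
\begin{equation}\label{eq:opt}
\OPT(S;P)\le \Disp(m;P), \quad\mbox{with equality if } m=n.
\end{equation}
As in \cite{CLL}, departures are handled by reusing positions. All our algorithms are instances
of Algorithm~\ref{alg:list}.

\begin{algorithm}
\caption{Placement from a fixed sequence $q_1,q_2,\dots$ of positions in $P$.}
\label{alg:list}
\begin{algorithmic}[1]
\STATE When a point arrives, give it the least index $j\ge1$ that no present point holds.
\STATE Put the point at $q_j$.
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:list}
The value of Algorithm~\ref{alg:list} is at least $\dmin(q_1,\dots,q_m)$.
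\end{claim}

\begin{proof}
Points that are present together hold different indices. A point receives index $j$ only when
other present points hold $1,\dots,j-1$, so $j\le m$.
\end{proof}

\section{The 1-Dimensional Online ATWC Problem}\label{sec:1D}

In this section $P=[0,1]$.

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
If an online algorithm on the segment, deterministic or randomized, is $\alpha$-competitive,
then $\alpha\ge 2\ln 2$.
\end{theorem}

\begin{proof}
Let $n$ points arrive one by one before any departs. Point $j$ cuts a gap into pieces of lengths
$a_j\le b_j$. The arrivals could have ended with this point, so \eqref{eq:opt} gives
$\mathbb{E}[a_j]\ge \frac{1}{\alpha(j+1)}$.

Consider the entropy $-\sum \ell\ln \ell$ of the gap lengths $\ell$, where $0\ln0=0$. It starts
at $0$, and it ends at no more than $\ln(n+1)$ because there are then $n+1$ gaps. The function
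$H(t)=-t\ln t-(1-t)\ln(1-t)$ is concave, with $H(0)=0$ and $H(\frac12)=\ln 2$, so
$H(t)\ge 2t\ln 2$ on $[0,\frac12]$. Hence point $j$ raises the entropy by
$$(a_j+b_j)\,H\!\left(\frac{a_j}{a_j+b_j}\right)\ \ge\ 2a_j\ln 2,$$
both sides being read as $0$ if $a_j=0$. Summing over $j$ and taking expectations,
$$\ln(n+1)\ \ge\ \frac{2\ln 2}{\alpha}\sum_{j=1}^n\frac1{j+1}.$$
Divide by $\ln(n+1)$ and let $n\to\infty$.
\end{proof}

\subsection{A Polynomial-Time Online Algorithm}

For an integer $j\ge1$ with $l$ binary digits, let $h_j=2^{-l}$ and $y_j=(2j+1)h_j$. The
sequence
$$y_1,y_2,y_3,\dots\ =\ \tfrac32,\ \tfrac54,\ \tfrac74,\ \tfrac98,\ \tfrac{11}8,\
\tfrac{13}8,\ \tfrac{15}8,\ \tfrac{17}{16},\ \dots$$
lists each dyadic fraction in $(1,2)$ once. The parameter of our algorithm is a continuous
function $p$ on $[1,2]$ with $p(y)\ge 1/y$. Given $p$, define
\begin{equation}\label{eq:q}
\sigma=\int_1^2p(y)\,dy \qquad\mbox{and}\qquad q_j=\frac1\sigma\int_1^{y_j}p(y)\,dy .
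\end{equation}

\begin{lemma}\label{lem:key}
With the positions \eqref{eq:q}, Algorithm~\ref{alg:list} is $2\sigma$-competitive.
\end{lemma}

\begin{proof}
The distance from $q_j$ to any of $0,1,q_1,\dots,q_{j-1}$ is $1/\sigma$ times the integral of $p$
over the interval between $y_j$ and one of $1,2,y_1,\dots,y_{j-1}$. The two ends of this interval
are distinct multiples of $h_j$, so it contains $[y_j-h_j,y_j]$ or $[y_j,y_j+h_j]$. On both of
these, $p\ge 1/(y_j+h_j)$. The distance is therefore at least
$$\frac1\sigma\cdot\frac{h_j}{y_j+h_j}=\frac{1}{2\sigma(j+1)}.$$
Thus $\dmin(q_1,\dots,q_m)\ge\frac1{2\sigma(m+1)}$, and the lemma follows from
Claim~\ref{clm:list} and \eqref{eq:opt}.
\end{proof}

To make the positions rational, we only need a polynomial that lies slightly above $1/y$.

\begin{theorem}\label{thm:poly}
For every $\epsilon\in(0,1)$ there is a deterministic $(2\ln2+\epsilon)$-competitive algorithm
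on the segment. Its positions are exact rational numbers, and it handles each event in time
polynomial in $\log m$ and $\log\frac1\epsilon$.
\end{theorem}

\begin{proof}
Let $r=\lceil\log_2\frac1\epsilon\rceil$ and
\begin{equation}\label{eq:p}
p(y)=\frac{1+(y-1)(1-y/2)^r}{y}.
\end{equation}
The numerator vanishes at $y=0$, so $p$ is a polynomial. For $y\in[1,2]$, both $(y-1)/y$ and
$1-y/2$ lie in $[0,\frac12]$, so
$$\frac1y\ \le\ p(y)\ \le\ \frac1y+2^{-r-1}.$$
Hence Lemma~\ref{lem:key} applies, and $2\sigma\le 2\ln2+2^{-r}\le 2\ln 2+\epsilon$.

The polynomial $p$ has degree $r$ and rational coefficients of $O(r)$ bits, and $y_j$ has
$O(\log(j+1))$ bits. Integrating term by term gives $q_j$ exactly, in time polynomial in $r$ and
$\log j$. The least free index is maintained with a counter and a heap of released indices.
\end{proof}

\paragraph{Remark.}
For $r=1$ we have $p(y)=(3-y)/2$ and $\sigma=\frac34$. The positions are
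$\frac7{12},\frac5{16},\frac{13}{16},\dots$, and the algorithm is already $\frac32$-competitive.

\medskip
The smallest admissible $p$ gives back the sequence of de Bruijn and Erd\H{o}s.

\begin{theorem}\label{thm:exact}
With the positions $q_j=\log_2y_j$, Algorithm~\ref{alg:list} has competitive ratio exactly
$2\ln2$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} with $p(y)=1/y$, for which $\sigma=\ln 2$, and
Theorem~\ref{thm:lower}.
\end{proof}

This completes the proof of (a), (b) and (c).

\section{The 2-Dimensional Online ATWC Problem}\label{sec:2D}

Now let $P=[0,1]^2$. We need one estimate for dispersion without time, which
Appendix~\ref{app:2D} derives from known packing bounds.

\begin{lemma}\label{lem:static}
For every integer $s\ge0$, $\Disp(s^2+1;P)\le\frac{32}{7(4s+7)}$.
\end{lemma}

Take the positions $q_j$ defined by \eqref{eq:q} and \eqref{eq:p} with $r=11$. List all pairs
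$(q_a,q_b)$ in increasing order of $\max\{a,b\}$, breaking ties lexicographically in $(a,b)$.

\begin{theorem}\label{thm:square}
With this list, Algorithm~\ref{alg:list} runs in polynomial time and is $1.585$-competitive in
the square.
\end{theorem}

\begin{proof}
The running time is bounded as in Theorem~\ref{thm:poly}. For the ratio, we sharpen the estimate
in Lemma~\ref{lem:key}. Since $1/y$ is convex, its average over an interval is at least its value
at the midpoint. The distance bounded in that proof is therefore at least
$$\frac1\sigma\cdot\frac{h_j}{y_j+h_j/2}=\frac{2}{\sigma(4j+3)}.$$
Choose $s\ge 0$ with $s^2<m\le(s+1)^2$. The first $m$ pairs have their coordinates among
$q_1,\dots,q_{s+1}$, and any two of them differ in some coordinate. So their distances to each
other and to the boundary are at least $\frac{2}{\sigma(4s+7)}$. On the other hand,
$\OPT(S;P)\le\Disp(m;P)\le\Disp(s^2+1;P)$. By Claim~\ref{clm:list} and Lemma~\ref{lem:static},
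the ratio is at most
$\frac{16}{7}\sigma\le\frac{16}7(\ln2+2^{-12})<1.585$.
\end{proof}

\appendix

\section{Proof for Section~\ref{sec:2D}}\label{app:2D}

We use two published facts.
\begin{itemize}
\item[(F1)] {\em Oler's inequality} \cite{Oler,FG}. A compact convex set in the plane with area
$A$ and perimeter $U$ contains at most $\frac{2}{\sqrt3}A+\frac U2+1$ points with pairwise
distances at least $1$.
\item[(F2)] Among any $10$, $17$ or $26$ points in the closed unit square, some two are at
distance less than $0.43$, $0.31$ or $0.24$, respectively. The optimal values are
$0.4212\ldots$ and $0.3061\ldots$ \cite{PWMG}, and $0.2387\ldots$ \cite{NO}. Their proofs are
computer-assisted.
\end{itemize}

\paragraph{Lemma~\ref{lem:static}.} (restated) {\em
For every integer $s\ge0$, $\Disp(s^2+1;[0,1]^2)\le\frac{32}{7(4s+7)}$.}

\begin{proof}
Let $d=\Disp(s^2+1;[0,1]^2)$. An optimal configuration lies in $[d,1-d]^2$. Scaling by $1/d$
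gives $s^2+1$ points with pairwise distances at least $1$ in a square of side $L=1/d-2\ge 0$. We
must show that
$$L\ \ge\ \lambda(s), \qquad\mbox{where } \lambda(s)=\frac{28s-15}{32}.$$
This is clear for $s=0$.

For $s=1,2$, cut the square into $s^2$ equal closed squares. One of them contains two points, so
$L\ge s/\sqrt2>\lambda(s)$.

For $s=3,4,5$, fact (F2) gives $L>2.3$, $3.2$ and $4.1$, respectively. These exceed
$\lambda(s)=\frac{69}{32}$, $\frac{97}{32}$ and $\frac{125}{32}$.

For $s\ge6$, fact (F1) gives $s^2\le 1.155L^2+2L$. It thus suffices to show that
$g(s)=s^2-1.155\lambda(s)^2-2\lambda(s)$ is positive. Indeed, $g(6)>0.03$, and
$g'(s)>0.23s-0.81>0$ for all real $s\ge6$.
\end{proof}

\end{document}
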